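\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{A short proof of self-similar extinction for the diffusive Hamilton--Jacobi equation with critical absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iagar and Lauren\c cot classified the radial separate-variable solutions of $u_t-\Delta_pu+|\nabla u|^{p-1}=0$ for $2N/(N+1)<p<2$. They proved that the unique exponentially decaying one describes the extinction of radially non-increasing solutions with exponentially decaying data. We give a short proof of both results. The classification follows from a monotonicity in the shooting parameter, which appears when profiles are compared at equal values of $|f'|^p/f^2$. Uniform convergence follows from the finite-time extinction of the truncations $(u-M)_+$. The proof treats all dimensions together. It also covers the optimal range $p>2N/(N+2)$ and a larger class of initial data.
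\end{abstract}

\section{Introduction}

Let $N\ge1$ and $1<p<2$. We consider
\begin{equation}\label{pde}
u_t-\Delta_pu+|\nabla u|^{p-1}=0\quad\text{in }(0,\infty)\times\R^N,\qquad u(0)=u_0 .
\end{equation}
Solutions of the form $[(2-p)(T-t)]^{1/(2-p)}f(|x|)$ lead to the profile equation
\begin{equation}\label{ode}
(|f'|^{p-2}f')'+\frac{N-1}{r}|f'|^{p-2}f'+f-|f'|^{p-1}=0,\qquad f(0)=a>0,\quad f'(0)=0 .
\end{equation}
We prove the following two theorems under the assumption
\begin{equation}\label{range}
\max\Big\{1,\frac{2N}{N+2}\Big\}<p<2 .
\end{equation}

\begin{theorem}[Classification]\label{T1}
For each $a>0$, problem \eqref{ode} has a unique solution $f=f(\cdot;a)$ with $f$ and $|f'|^{p-2}f'$ in $C^1([0,\infty))$. There is $a_*>0$ such that:
\begin{enumerate}
\item[(i)] if $a<a_*$, then $f>0$ and $f(r)\sim\big(\frac{2-p}{p-1}\,r\big)^{-(p-1)/(2-p)}$ as $r\to\infty$;
\item[(ii)] if $a=a_*$, then $f>0$ and $f(r)\sim c_*r^{-(N-1)/(p-1)}e^{-r/(p-1)}$ as $r\to\infty$, for some $c_*>0$;
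\item[(iii)] if $a>a_*$, then $f$ has a first zero $R\in(0,\infty)$, and $f'(R)<0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Convergence]\label{T2}
Let $u_0\in W^{1,\infty}(\R^N)\cap L^2(\R^N,e^{|x|}dx)$ be non-negative, radial, non-increasing in $|x|$ and not identically zero. Then the viscosity solution $u$ of \eqref{pde} has an extinction time $T\in(0,\infty)$, and
\[
[(2-p)(T-t)]^{-1/(2-p)}\,u(t,x)\longrightarrow f(|x|;a_*)\qquad\text{as }t\uparrow T,
\]
uniformly on $\R^N$ and in $L^2(\R^N,e^{|x|}dx)$.
\end{theorem}

\paragraph{Previous results.}
Iagar and Lauren\c cot \cite{IL17} proved Theorem~\ref{T1} for $2N/(N+1)<p<2$. In the same range they proved the uniform convergence in Theorem~\ref{T2} when $u_0\le\kappa_0e^{-|x|/(p-1)}$. These hypotheses imply ours. Theirs is the only earlier proof we know of.

They classify the profiles by shooting, with separate limit problems for $a\to0$ and $a\to\infty$. For $N\ge2$ they note that no monotonicity in $a$ seems to be available. Instead, following Shioji and Watanabe \cite{SW}, they build a Pohozaev functional with four variable coefficients for the differentiated equation, study the sign of a cubic polynomial, and finish with a Wronskian argument. The case $N=1$ is treated by another method in the companion paper \cite{IL18}. Their convergence proof uses a barrier, two Bernstein-type gradient estimates, separate upper and lower bounds on the extinction rate, a Lyapunov functional, and the DiBenedetto--Friedman H\"older estimate for $\nabla u$.

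\paragraph{What is new.}
Three observations replace these steps.
\begin{enumerate}
\item There is a monotonicity in $a$, in every dimension, if $f(\cdot;a)$ is compared with an exponentially decaying profile at equal values of $|f'|^p/f^2$. The existence of one such profile then gives the whole classification (Proposition~\ref{compare}).
\item The evolution itself produces such a profile (Proposition~\ref{limit}), so no shooting argument is needed.
\item The estimate that gives extinction of $u$ also gives extinction of $(u-M)_+$ (Lemma~\ref{trunc}). This shows that limit profiles are bounded, and it turns weighted $L^2$ convergence into uniform convergence.
\end{enumerate}
The wider range \eqref{range} and the weaker condition on $u_0$ are by-products. The lower bound in \eqref{range} is optimal (Remark~\ref{sharp}).

\paragraph{What is borrowed.}
We quote two general results: the well-posedness of \eqref{pde}, with its comparison principle, and Brezis's theorem on gradient flows of convex functionals. They are stated where they are used. Everything else is proved here.

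Several ideas come from earlier work. The weight $e^{|x|}$, the ratio $f/g$ in Lemma~\ref{types} and a version of the bound \eqref{pointwise} appear in \cite{IL17}. The monotonicity of the Rayleigh quotient goes back to Berryman and Holland \cite{BH}. Steps 1 and 2 of Proposition~\ref{limit} are a case of the general theory of homogeneous gradient flows; see Bungert and Burger \cite{BB}. Identity \eqref{poho} is of Pohozaev type, and such identities underlie the classical structure theorems for radial solutions, such as \cite{KYY}. Energy estimates for truncations go back to De Giorgi and Stampacchia; see \cite{Po} for their use in decay estimates.

\paragraph{Notation.} Throughout,
\[
m=\frac1{p-1}>1,\qquad \gamma=\frac{2-p}{p}=\frac{m-1}{m+1},\qquad
\rho(r)=r^{N-1}e^r,\qquad h(r)=\frac{\rho(r)}{\rho'(r)}=\frac r{r+N-1}.
\]
If $N=1$, then $h\equiv1$. If $N\ge2$, then $h'=(N-1)/(r+N-1)^2$ is positive and strictly decreasing.

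\section{The profile equation}

In this section $p\in(1,2)$ is arbitrary. With $g=-|f'|^{p-2}f'$, problem \eqref{ode} becomes
\begin{equation}\label{integral}
f(r)=a-\int_0^r|g|^{m-1}g\,ds,\qquad g(r)=\int_0^r(s/r)^{N-1}(f-|g|)\,ds .
\end{equation}
The contraction principle gives a unique continuous local solution. It is $C^1$ up to $r=0$, with $g'(0)=a/N$. It is global, because the energy
\[
E=f^2+\tfrac2{m+1}|g|^{m+1}=f^2+(1-\gamma)|g|^{m+1}
\]
satisfies $E'\le2|g|^{m+1}\le(m+1)E$.

Let $R\in(0,\infty]$ be the first zero of $f$. At a zero of $g$ in $(0,R)$ we would have $g'=f>0$. Hence $g>0$ on $(0,R)$, and there
\begin{equation}\label{system}
f'=-g^m,\qquad(\rho g)'=\rho f,\qquad hE'=-2g^{m+1}.
\end{equation}
We write $L=-f'/f$ on $[0,R)$.

\begin{lemma}\label{types}
Every solution of \eqref{ode} is of one of three types:
\begin{itemize}
\item \emph{crossing}: $R<\infty$ and $f'(R)<0$;
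\item \emph{slow}: $R=\infty$, $L\to0$ and $f\sim((m-1)r)^{-1/(m-1)}$ as $r\to\infty$;
\item \emph{fast}: $R=\infty$, $L\to m$, $\rho g\to\ell\in(0,\infty)$ and $f\sim\ell^m\rho^{-m}/m$ as $r\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\rho g=\int_0^r\rho f$. So if $R<\infty$, then $g(R)>0$ and $f$ is crossing.

Let $R=\infty$. Then $f$ decreases to a limit $f_\infty\ge0$, and $g\to f_\infty$ by l'H\^opital's rule. Since $f'=-g^m$, we get $f_\infty=0$. The ratio $y=f/g$ satisfies $0<y\le\rho/\int_0^r\rho=1+o(1)$ and
\[
y'=y(1/h-y)-g^{m-1}=y(1-y)+o(1).
\]
Thus each level in $(0,1)$ can be crossed only upwards for large $r$. So $y$ has a limit in $[0,1]$, and by the equation this limit is $0$ or $1$.

If $y\to1$, then $L=g^{m-1}/y\to0$ and $(f^{1-m})'=(m-1)y^{-m}\to m-1$. So $f$ is slow.

If $y\to0$, then $g'/g=y-1/h\to-1$. Hence $g$ decays exponentially, and $L=g^m/f\to m$ by l'H\^opital's rule. Therefore $(\log\rho g)'=y=g^{m-1}/L$ is integrable at infinity, and $\rho g$ has a limit $\ell\in(0,\infty)$. As $f=g^m/L$, the solution is fast.
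\end{proof}

On $(0,R)$ define
\[
v=gf^{\gamma-1},\qquad z=hf^\gamma,\qquad A=A(v)=1+(1-\gamma)v^{m+1}.
\]
Then $v^{m+1}=|f'|^p/f^2$ and $E=Af^2$. From \eqref{system},
\begin{equation}\label{v}
L=v^mf^\gamma=v^mz/h,\qquad hv'=Az-v=f^{\gamma-2}(hE-fg).
\end{equation}

\begin{lemma}\label{increasing}
For a fast solution, $v'>0$ and $v$ maps $(0,\infty)$ onto $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\mu=1-\gamma/2\in(0,1)$. By \eqref{system},
\[
(\rho hE)'=\rho\,[(1+h')E-2g^{m+1}],\qquad(\rho fg)'=\rho\,[E-2\mu g^{m+1}].
\]
So $P=\rho(\mu hE-fg)$ satisfies
\begin{equation}\label{poho}
P'=\rho E\,[\mu(1+h')-1].
\end{equation}
The bracket is non-increasing, so $P'$ can change sign only from $+$ to $-$. Also $P(0)\ge0$, and $P(\infty)=0$ because $f=O(\rho^{-m})$ and $g=O(\rho^{-1})$. Hence $P\ge0$. This gives $hE>fg$, that is, $v'>0$. Finally $v(0+)=0$, and $v^m=Lf^{-\gamma}\to\infty$ as $r\to\infty$.
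\end{proof}

\begin{proposition}\label{compare}
Suppose that $f_*=f(\cdot;a_*)$ is fast. Then $f=f(\cdot;a)$ is crossing if $a>a_*$ and slow if $a<a_*$.
\end{proposition}

\begin{proof}
Let $a\ne a_*$, $\eps=\operatorname{sign}(a-a_*)$ and $\kappa=(a/a_*)^\gamma$. By Lemma~\ref{increasing}, the equation
\[
v_*(s)=v(r)
\]
defines a $C^1$ function $s=s(r)>0$ on $(0,R)$. Below, starred functions are evaluated at $s$ and the others at $r$, unless an argument is shown. Since $Az_*-v=h(s)v_*'(s)>0$, we may put
\[
q=\frac{z-z_*}{Az_*-v}.
\]
By \eqref{v}, $s'=v'/v_*'=(1+Aq)\,h(s)/h(r)$. Consequently
\begin{align}
h\,\frac d{dr}\log\frac{\rho(s)}{\rho(r)}&=Aq,\label{c1}\\
h\,\frac d{dr}\log\frac f{f_*}&=-v^mz+v^mz_*(1+Aq)=v^{m+1}q,\label{c2}\\
h\,\frac d{dr}\log\frac z{z_*}&=h'(r)-h'(s)+[\gamma v^{m+1}-Ah'(s)]\,q.\label{c3}
\end{align}

We claim that $\eps q>0$ on $(0,R)$. As $r\to0$ we have $v\sim a^\gamma r/N$, and likewise for $v_*$, so $s/r\to\kappa$. Hence there is a maximal interval $(0,r_0)\subset(0,R)$ on which $\eps(s-r)>0$. Put $D=\eps\log(z/z_*)$. Then $\eps q=\omega D$ with $\omega$ continuous and positive, and \eqref{c3} reads
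\begin{equation}\label{D}
hD'=b+cD,\qquad b=\eps\,[h'(r)-h'(s)],\quad c=\omega\,[\gamma v^{m+1}-Ah'(s)].
\end{equation}
Since $h'$ is non-increasing, $b\ge0$ on $(0,r_0)$.

First, $D>0$ near $0$. If $N=1$, this holds because $D(0+)=|\log\kappa|$. If $N\ge2$, then $D(0+)=0$, and $b>0>c$ on some interval $(0,\delta)$. There $D\le0$ implies $D'>0$. So if $D(r_1)\le0$ for some $r_1<\delta$, then $D$ is negative and increasing on $(0,r_1)$. This contradicts $D(0+)=0$.

The linear equation \eqref{D} now gives $D>0$ on all of $(0,r_0)$. By \eqref{c1}, the positive function $\eps\log(\rho(s)/\rho(r))$ increases on $(0,r_0)$, so it cannot vanish at $r_0$. Thus $r_0=R$, and the claim is proved.

By \eqref{c2}, $\eps\log(f/f_*)$ increases from its initial value $\eps\log(a/a_*)$. By \eqref{v}, $L/L_*=(f/f_*)^\gamma$. We conclude as follows.

If $a>a_*$, then $s>r$ and $L(r)\ge\kappa L_*(s)$. If $R$ were infinite, we would get $\liminf_{r\to\infty}L\ge\kappa m>m$, contrary to Lemma~\ref{types}. So $f$ is crossing.

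If $a<a_*$, then $-f'/f\le\sup L_*<\infty$, so $f$ has no zero. If $f$ were fast, then $f_*$ would be crossing by the previous case. So $f$ is slow.
\end{proof}

\begin{remark}\label{sharp}
If $1<p\le2N/(N+2)$, then $\mu(1+h')<\mu N/(N-1)\le1$ for $r>0$. By \eqref{poho}, $P$ then decreases strictly from $P(0)=0$. So there is no fast solution, and Theorem~\ref{T1} fails.
\end{remark}

\section{The gradient flow}

From now on we assume \eqref{range}, and write $\nu=2-p$ and $\psi(\xi)=|\xi|^{p-2}\xi$. For radially non-increasing functions, \eqref{pde} formally reads $\rho u_t=(\rho\,\psi(u_r))_r$. We first study this equation on its own.

Let $H=L^2((0,\infty),\rho\,dr)$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. Let $X$ be the space of locally absolutely continuous $w\in H$ with
\[
\Phi(w):=\int_0^\infty|w'|^p\rho\,dr<\infty .
\]
Set $\Phi=\infty$ on $H\setminus X$.

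\begin{lemma}\label{compact}
There is $\lambda_0>0$ such that $\Phi(w)\ge\lambda_0\|w\|^p$ on $H$. The sets $\{\Phi\le C\}$ are compact in $H$.
\end{lemma}

\begin{proof}
Let $w\in X$. By H\"older's inequality $w'$ is integrable at infinity. Then $w(\infty)=0$ because $w\in H$, and
\begin{equation}\label{pointwise}
|w(r)|\le K(r)\,\Phi(w)^{1/p},\qquad K(r)=\Big(\int_r^\infty\rho^{-m}\Big)^{1/(m+1)}.
\end{equation}
Since $\rho'\ge\rho$, we have $K\le\rho^{-1/p}$. As $p<2$, the function $K^2\rho$ is therefore integrable at infinity, and also at $0$ if $N=1$. If $N\ge2$, then $K\le Cr^{1-N/p}$, and $K^2\rho$ is integrable at $0$ because $p>2N/(N+2)$. Thus $K\in H$, and we may take $\lambda_0=\|K\|^{-p}$.

A sequence in $\{\Phi\le C\}$ is locally equicontinuous on $(0,\infty)$ and is dominated by a multiple of $K$. So a subsequence converges locally uniformly and in $H$. The limit lies in $\{\Phi\le C\}$ by weak lower semicontinuity of the norm of $L^p(\rho\,dr)$.
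\end{proof}

Hence $J=\Phi/p$ is convex, lower semicontinuous and densely defined. For any such functional on a Hilbert space, Brezis's theorem \cite[Th\'eor\`emes 3.1 and 3.2]{Br} states the following.

\begin{quote}
For each $w_0\in H$ there is a unique $w\in C([0,\infty);H)$, locally Lipschitz on $(0,\infty)$, with $w(0)=w_0$ and $-w_t\in\partial J(w)$ for a.e.\ $t$. The function $J(w(t))$ is finite and locally Lipschitz on $(0,\infty)$, with derivative $-\|w_t\|^2$ a.e. The maps $S_t:w_0\mapsto w(t)$ form a semigroup of contractions of $H$.
\end{quote}

We call such a $w$ a \emph{flow}. In our case the inclusion means that, for a.e.\ $t$,
\begin{equation}\label{flow}
\langle w_t,\varphi\rangle=-\int_0^\infty\psi(w_r)\,\varphi'\rho\,dr\qquad\text{for all }\varphi\in X .
\end{equation}
If $w$ is a flow, then so are $-w$ and $\sigma\mapsto c^{-1}w(t+c^\nu\sigma)$, for $c>0$ and $t\ge0$.

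\begin{lemma}\label{trunc}
Let $w_0\in H$ and $M\ge0$. Then $S_tw_0\le M$ whenever $\nu\lambda_0t\ge\|(w_0-M)_+\|^\nu$.
\end{lemma}

\begin{proof}
Let $w=S_tw_0$ and $Y=\|(w-M)_+\|$. Taking $\varphi=(w-M)_+$ in \eqref{flow} gives
\[
YY'=-\Phi((w-M)_+)\le-\lambda_0Y^p .
\]
So $Y$ is non-increasing, and $(Y^\nu)'\le-\nu\lambda_0$ as long as $Y>0$.
\end{proof}

Now let $0\le w_0\in H\setminus\{0\}$ and $w(t)=S_tw_0$. Apply Lemma~\ref{trunc} with $M=0$ to $\pm w_0$. It shows that $w\ge0$ and that $w$ has an extinction time $T\in(0,\infty)$. For $t<T$ put
\[
V(t)=[\nu(T-t)]^{-1/\nu}w(t).
\]
The scaling invariance gives
\begin{equation}\label{scaling}
S_\sigma V(t)=(1-\nu\sigma)^{1/\nu}\,V\big(t+\nu\sigma(T-t)\big),\qquad0\le\sigma<1/\nu .
\end{equation}

\begin{proposition}\label{limit}
Every sequence $t_j\uparrow T$ has a subsequence along which $V(t_j)$ converges in $H$ to a fast solution of \eqref{ode}.
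\end{proposition}

\begin{proof}
\emph{Step 1: compactness.} Along any flow we have $\langle w,w_t\rangle=-\Phi(w)$ and $\frac d{dt}\Phi(w)=-p\|w_t\|^2$. So, while $w\ne0$, the Rayleigh quotient $Q=\Phi(w)/\|w\|^p$ satisfies
\begin{equation}\label{rayleigh}
\frac d{dt}\|w\|^\nu=-\nu Q,\qquad
\frac{dQ}{dt}=-p\,\frac{\|w\|^2\|w_t\|^2-\langle w,w_t\rangle^2}{\|w\|^{p+2}}\le0 .
\end{equation}
Hence $Q$ decreases to some $\lambda\ge\lambda_0$ as $t\uparrow T$, and
\[
\|V(t)\|^\nu=\frac1{T-t}\int_t^TQ\longrightarrow\lambda .
\]
So $\Phi(V)=Q\|V\|^p$ is bounded near $T$. By Lemma~\ref{compact}, $V(t_j)\to F$ in $H$ along a subsequence, with $F\ge0$ and $F\ne0$.

\emph{Step 2: the limit evolves with separate variables.} Let $W(\sigma)=S_\sigma F$. Taking norms in \eqref{scaling} and letting $t=t_j\to T$ gives $\|W(\sigma)\|^\nu=\lambda(1-\nu\sigma)$ for $\sigma<1/\nu$. Now apply \eqref{rayleigh} to the flow $W$. The first identity shows that its Rayleigh quotient is constant. The second then shows that $W_\sigma$ is a multiple of $W$ for a.e.\ $\sigma$. So $W/\|W\|$ is constant, that is,
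\begin{equation}\label{separate}
S_\sigma F=(1-\nu\sigma)^{1/\nu}F,\qquad 0\le\sigma<1/\nu .
\end{equation}

\emph{Step 3: the limit is a fast solution.} Choose $M$ so large that $\|(F-M)_+\|^\nu\le\lambda_0/2$. By Lemma~\ref{trunc}, $S_{1/(2\nu)}F\le M$. So $F$ is bounded, by \eqref{separate}.

Inserting \eqref{separate} in \eqref{flow} gives $\int\psi(F')\varphi'\rho=\int F\varphi\rho$ for all $\varphi\in X$. Taking $\varphi(r)=\int_r^\infty\chi$ with $\chi\in C_c^\infty(0,\infty)$, we obtain
\[
G:=-\psi(F')=\frac1\rho\int_0^r\rho F,\qquad\text{so that}\quad0\le G(r)\le r\sup F .
\]
Thus $F$ is non-increasing and $(F,G)$ solves \eqref{integral} with $a=F(0+)>0$. This solution is not crossing, because $F\ge0$. It is not slow, because $F\in H$. So it is fast.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Proposition~\ref{limit}, applied to any $0\le w_0\in H\setminus\{0\}$, provides a fast solution $f_*=f(\cdot;a_*)$. Proposition~\ref{compare} and Lemma~\ref{types} then give (i)--(iii).
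\end{proof}

Since the fast solution is unique, Proposition~\ref{limit} now gives
\begin{equation}\label{Hconv}
V(t)\to f_*\quad\text{in $H$ as }t\uparrow T .
\end{equation}

\section{The viscosity solution}

Viscosity solutions of \eqref{pde} are understood in the sense of Ohnuma and Sato \cite{OS}, as in \cite{IL17}. We use the following well-posedness facts, from \cite[Theorem 6.2 and Section 2]{IL12} and \cite[Theorem 3.9]{OS}.

\begin{quote}
Let $1<p<2$ and $0\le u_0\in L^1(\R^N)\cap W^{1,\infty}(\R^N)$. Then \eqref{pde} has a unique non-negative bounded viscosity solution $u\in C([0,\infty)\times\R^N)$. It lies below every bounded continuous viscosity supersolution with the same initial datum. It satisfies $\|\nabla u(t)\|_\infty\le\|\nabla u_0\|_\infty$. It is also a weak solution: for $0\le t_1<t_2$ and $\zeta\in C_c^\infty(\R^N)$,
\begin{equation}\label{weak}
\int(u(t_2)-u(t_1))\zeta\,dx+\int_{t_1}^{t_2}\!\!\int\big(|\nabla u|^{p-2}\nabla u\cdot\nabla\zeta+|\nabla u|^{p-1}\zeta\big)\,dx\,dt=0 .
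\end{equation}
\end{quote}

By mollification, \eqref{weak} holds for all compactly supported $\zeta\in W^{1,1}(\R^N)$. These facts apply to the data of Theorem~\ref{T2}, since $L^2(e^{|x|}dx)\subset L^1$. We identify radial functions with their profiles.

\begin{lemma}\label{identify}
Under the hypotheses of Theorem~\ref{T2}, $u(t)$ is radial and non-increasing in $|x|$, and $u(t)=S_tu_0$.
\end{lemma}

\begin{proof}
The first assertion is standard (see \cite[Lemma 2.2]{ILS}); here is a reflection argument valid for all $p\in(1,2)$. Let $x\ne y$ and $|x|\ge|y|$. Let $\Omega$ be the open half-space of points closer to $x$ than to $y$, and let $\tilde u$ be the reflection of $u$ in $\partial\Omega$. Since $0\notin\Omega$, we have $\tilde u(0)\ge u_0$ in $\Omega$. For $\eps>0$, let $\bar u=\min\{u,\tilde u+\eps\}$ in $\Omega$ and $\bar u=u$ elsewhere. Then $\bar u=u$ near $[0,\infty)\times\partial\Omega$ and at $t=0$. So $\bar u$ is a supersolution with datum $u_0$, and $u\le\bar u$. Letting $\eps\to0$ gives $u(t,x)\le u(t,y)$.

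If $\zeta\ge0$ is radially non-increasing, the double integral in \eqref{weak} is non-negative. Hence $\|u(t)\|_{L^1}\le\|u_0\|_{L^1}$, and by monotonicity
\begin{equation}\label{tail}
0\le u(t,r)\le Cr^{-N}\qquad\text{for all }t\ge0 .
\end{equation}
In particular $u(t)\to u_0$ uniformly as $t\to0$. Next take $\zeta=e^{|x|}\varphi(|x|)$, where $\varphi\in X$ vanishes for large $r$. Since $u_r\le0$, the derivative of $e^{|x|}$ cancels the absorption term, and
\begin{equation}\label{radialweak}
\int_0^\infty(u(t_2)-u(t_1))\varphi\rho\,dr=-\int_{t_1}^{t_2}\!\!\int_0^\infty\psi(u_r)\varphi'\rho\,dr\,dt .
\end{equation}
By \eqref{flow}, the flow $w(t)=S_tu_0$ satisfies the same identity for $t_1>0$.

Fix $\eps>0$ and $0<t_1<t_2$. Put $\eta=u-w$ and $\beta(\xi)=(|\xi|-\eps)_+\operatorname{sign}\xi$. By \eqref{tail} and \eqref{pointwise}, there is $r_1$ such that $|\eta|\le\eps$ for $r\ge r_1$ and $t\ge t_1$. Write $[k]_\delta(t)=\delta^{-1}\int_t^{t+\delta}k$ for time averages. Subtract the identities \eqref{radialweak} for $u$ and $w$ on $(t,t+\delta)$, divide by $\delta$, take $\varphi=\beta([\eta]_\delta(t))$, and integrate in $t$. This gives
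\[
\tfrac12\|\beta([\eta]_\delta)\|^2\Big|_{t_1}^{t_2}
=-\int_{t_1}^{t_2}\!\!\int_0^{r_1}[\psi(u_r)-\psi(w_r)]_\delta\;\partial_r\beta([\eta]_\delta)\,\rho\,dr\,dt .
\]
As $\delta\to0$, the first factor converges strongly in $L^{p/(p-1)}(\rho\,dr\,dt)$ and the second weakly in $L^p(\rho\,dr\,dt)$. Since $\psi$ is increasing,
\[
\tfrac12\|\beta(\eta)\|^2\Big|_{t_1}^{t_2}
=-\int_{t_1}^{t_2}\!\!\int_{\{|\eta|>\eps\}}(\psi(u_r)-\psi(w_r))(u_r-w_r)\,\rho\,dr\,dt\le0 .
\]
For small $t_1$ we have $|u(t_1)-u_0|\le\eps$, so $\|\beta(\eta(t_1))\|\le\|w(t_1)-u_0\|$, which tends to $0$ with $t_1$. Hence $|\eta(t_2)|\le\eps$. As $\eps$ and $t_2$ are arbitrary, $u=w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Lemma~\ref{identify}, $u$ is the flow with datum $u_0$. So it has an extinction time $T\in(0,\infty)$, and \eqref{Hconv} is the asserted convergence in $L^2(e^{|x|}dx)$. Each $V(t)$ is non-increasing and $f_*$ is continuous, so \eqref{Hconv} implies $V(t,r)\to f_*(r)$ for every $r>0$. It follows that $\liminf_{t\uparrow T}V(t,0)\ge a_*$.

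For the reverse inequality, fix $\sigma\in(0,1/\nu)$. Since $f_*\le a_*$,
\[
\|(V(t)-a_*)_+\|\le\|V(t)-f_*\|\to0 .
\]
By Lemma~\ref{trunc}, $S_\sigma V(t)\le a_*$ for all $t$ close to $T$. By \eqref{scaling}, this yields
\[
\limsup_{t\uparrow T}V(t,0)\le(1-\nu\sigma)^{-1/\nu}a_* .
\]
Letting $\sigma\to0$ gives $V(t,0)\to a_*=f_*(0)$.

The monotone functions $V(t)$ vanish at $r=\infty$, as does $f_*$. They therefore converge pointwise on the compact interval $[0,\infty]$ to the continuous function $f_*$. By P\'olya's theorem on monotone functions, the convergence is uniform.
\end{proof}

\end{document}
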